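\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The growth exponent of $s$-increasing sequences of $r$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sequence in $[n]^r$ is \emph{$s$-increasing} if every term exceeds every earlier term in at least $s$ coordinates. Gowers and Long, generalizing a problem of Loh, asked how long such a sequence can be, and observed that the exponent of $n$ lies between $r/s$ and $r-s+1$. We determine the exponent to within an absolute constant factor for all $r$ and $s$, and we do the same for the larger class of $s$-comparable sets. When $s/r$ tends to a limit $\beta\ne1/2$ we determine it asymptotically: it tends to $1/(2\beta-1)$ if $\beta>1/2$, and it is $(1-2\beta+o(1))r$ if $\beta<1/2$. When $s=r/2$ it has order $\sqrt r$. We also treat the critical case left open by Gowers and Long, in which $n$ is fixed and $s/r=(1-1/n)/2$. There the longest sequence has length $r^{\Theta(n)}$, and comparable sets have sub-exponential size.
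\end{abstract}

\section{Introduction}

How long can a list of $r$-tuples be if each one beats all its predecessors in at least $s$ places? For $s=1$ and $s=r$ the pigeonhole principle gives the answer. For triples with $s=2$ this is a problem of Loh \cite{Loh}, which he came to while looking for a colour-avoiding version of the Erd\H os--Szekeres theorem. The general question was raised by Gowers and Long \cite{GL}, and it is the subject of this paper. We shall see that the answer is governed by the majority $2s-r$, and that its behaviour changes as $s$ passes through a window of width about $\sqrt r$ around $r/2$.

\subsection{Increasing sequences and comparable sets}

We write $[n]=\{1,\dots,n\}$ and use the terminology of \cite{GL}.

\begin{definition}
For $r$-tuples $u$ and $v$ of integers, write $u<_sv$ if $u_i<v_i$ for at least $s$ values of $i$. A sequence $u^1,\dots,u^N$ is \emph{$s$-increasing} if $u^p<_su^q$ whenever $p<q$. A set is \emph{$s$-comparable} if any two distinct members $u,v$ satisfy $u<_sv$ or $v<_su$.
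\end{definition}

Let $F_{r,s}(n)$ be the maximum length of an $s$-increasing sequence in $[n]^r$, and let $G_{r,s}(n)$ be the maximum size of an $s$-comparable subset of $[n]^r$. Clearly $F_{r,s}(n)\le G_{r,s}(n)$. The two need not agree, since $<_s$ can have cycles.

We shall use the lexicographic product from \cite{GL}. Given two $s$-increasing sequences, list the pairs $(u,u')$ of their terms lexicographically. Give $(u,u')$ the $i$th coordinate $(u_i,u_i')$, and order these coordinates lexicographically as well. The result is $s$-increasing, and the same construction preserves $s$-comparability. Thus $F_{r,s}$ and $G_{r,s}$ are supermultiplicative. They are also non-decreasing, so the limits
\[
f(r,s)=\lim_{n\to\infty}\frac{\log F_{r,s}(n)}{\log n},\qquad
g(r,s)=\lim_{n\to\infty}\frac{\log G_{r,s}(n)}{\log n}
\]
exist, and $F_{r,s}(n)\le n^{f(r,s)}$ and $G_{r,s}(n)\le n^{g(r,s)}$ for every $n$.

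\begin{problem}
How do $f(r,s)$ and $g(r,s)$ depend on $r$ and $s$?
\end{problem}

Here are two simple tools. For $0\le r<s$ we set $F_{r,s}=G_{r,s}=1$ and $f(r,s)=g(r,s)=0$.

\begin{lemma}\label{tools}
\begin{enumerate}[(i)]
\item If there is an $s$-increasing sequence of $N$ $r$-tuples whose $i$th coordinates take at most $n_i$ values, then $F_{r,s}(n_1\cdots n_r)\ge N^r$.
\item If $0\le j\le r$, then $F_{r,s}(n)\le n^jF_{r-j,s}(n)$ and $G_{r,s}(n)\le n^jG_{r-j,s}(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take the product of the $r$ sequences obtained by permuting the coordinates cyclically. For (ii), partition the tuples according to their first $j$ coordinates, and then delete those coordinates.
\end{proof}

Following the usage of coding theory, we call the second operation \emph{shortening}.

\subsection{What was known}

The general bounds in \cite{GL} are
\begin{equation}\label{easy}
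r/s\le f(r,s)\le g(r,s)\le r-s+1 .
\end{equation}
Most work has concerned the pair $(3,2)$. After papers of Loh \cite{Loh}, Wagner \cite{Wagner}, and Tidor, Wang and Yang \cite{TWY}, Gowers and Long proved that $f(3,2)<2$ and $g(3,2)\ge1.546$. They also showed that the lower bound in \eqref{easy} can fail to be sharp. A computer search gave $F_{4,2}(3)\ge10$, and a random construction shows that $f(r,s)$ grows linearly in $r$ when $s/r$ is a constant less than $1/2$.

Their paper ends by asking whether $g(r,s)<r-s+1$ for even one pair with $s<r$. Fox, Sudakov and Wigderson \cite{FSW} answered this with a theorem about paths in coloured tournaments, which implies that $g(r,r-1)\to1$. By shortening, it follows that $g(r,s)\le r-s+o(1)$ as $s\to\infty$. This still leaves a large gap. For $s=3r/4$, say, the exponents could lie anywhere from $4/3$ to about $r/4$. We know of no earlier upper bound of the form $o(r)$ for any fixed ratio $s/r<1$.

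\subsection{Our main results}

Throughout the paper we put $\Delta=2s-r$, and we define
\[
\rho(r,s)=
\begin{cases}
r/(\Delta+\sqrt r)&\text{if }\Delta\ge0,\\
|\Delta|+\sqrt r&\text{if }\Delta\le0.
\end{cases}
\]
Our main theorem says that this is the order of magnitude of both exponents.

\begin{theorem}\label{main}
For all integers $1\le s\le r$ we have
\[
\tfrac23\,\rho(r,s)\le f(r,s)\le g(r,s)\le4\,\rho(r,s).
\]
\end{theorem}

Away from the middle of the range, the constants can be removed.

\begin{theorem}\label{sharp}
Let $1\le s\le r$.
\begin{enumerate}[(i)]
\item If $s>r/2$, then
\[
\frac r{2s-r+\sqrt{2r}}\le f(r,s)\le\frac r{2s-r}\qquad\text{and}\qquad g(r,s)\le\frac{2r}{2s-r}.
\]
If $s>2r/3$, then $g(r,s)\le r/(2s-r)$.
\item If $s=r/2$, then $\sqrt{r/2}\le f(r,s)\le2\sqrt r$.
\item If $s\le r/2$, then $r-2s+2\le f(r,s)\le g(r,s)\le r-2s+4\sqrt s$.
\end{enumerate}
\end{theorem}

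Thus $f(r,s)=(1+o(1))\rho(r,s)$ whenever $|\Delta|/\sqrt r\to\infty$. In the example $s=3r/4$, both exponents tend to $2$. The construction behind these bounds also shows that $f(r,s)>r/s$ whenever $2\le s\le r-2$.

Gowers and Long also studied the regime in which $n$ is fixed and $s$ is proportional to $r$. (Here $s$ need not be an integer.) Let
\[
\beta_n=(1-1/n)/2 .
\]
They proved that $G_{r,\beta r}(n)$ is exponential in $r$ if $\beta<\beta_n$ and bounded if $\beta>\beta_n$. For $\beta=\beta_n$ they asked for a sub-exponential upper bound, and suggested that the growth might be linear. We prove the first and disprove the second.

\begin{theorem}\label{critical}
Fix $n\ge4$ and let $s=\beta_nr$. For all sufficiently large $r$,
\[
r^{n/100}\le F_{r,s}(n)\le r^{3n}\qquad\text{and}\qquad G_{r,s}(n)\le e^{30n\sqrt r}.
\]
The upper bounds also hold for $n=2$ and $n=3$.
\end{theorem}

The upper bounds come from Fourier analysis. The main idea is to attach to each tuple a complex vector, in such a way that the \emph{argument} of the inner product of two vectors records the number of rising coordinates minus the number of falling ones. The lower bounds on $f$ come from values of polynomials with alternating signs.

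Section \ref{secF} treats increasing sequences and Section \ref{secG} treats comparable sets. Section \ref{secL} gives the construction and completes the proofs of Theorems \ref{main} and \ref{sharp}. Theorem \ref{critical} is proved in Section \ref{secC}.

\section{An upper bound for $s$-increasing sequences}\label{secF}

For $u,v\in[n]^r$, define
\[
\sigma(u,v)=\sum_{i=1}^r\sgn(v_i-u_i).
\]
If $u<_sv$, then $\sigma(u,v)\ge s-(r-s)=\Delta$. This is the only property of the relation $<_s$ that we use in this section and the next.

We shall need Hilbert's inequality in the following form \cite{MV}: for all complex numbers $z_1,\dots,z_N$,
\begin{equation}\label{hilbert}
\Bigl|\sum_{p\ne q}\frac{z_p\overline{z_q}}{p-q}\Bigr|\le\pi\sum_p|z_p|^2 .
\end{equation}
Testing a triangular matrix against the kernel $1/(p-q)$ is a classical idea. It appears in the study of triangular truncation \cite{KP} and of the discrepancy of the greater-than function \cite{SY}. For us it shows that a sequence with few values cannot have an upward bias on many scales.

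\begin{lemma}\label{bias}
There is an absolute constant $C$ such that for all $x_1,\dots,x_N\in[n]$,
\[
\sum_{p\ne q}\frac{\sgn(x_p-x_q)}{p-q}\le N(2\log n+C).
\]
\end{lemma}

\begin{proof}
Let $\xi_k=(2k-1)\pi/n$ for $1\le k\le n$. Define $h:\mathbb Z\to\mathbb R$ by $h(0)=0$, $h(1)=\dots=h(n-1)=1$ and $h(m+n)=-h(m)$. Then $h(m)=\sgn(m)$ for $|m|<n$. The functions $m\mapsto e^{im\xi_k}$ form an orthogonal basis for the functions that change sign under translation by $n$. Summing a geometric progression gives $\sum_{m=0}^{n-1}h(m)e^{-im\xi_k}=-i\cot(\xi_k/2)$. Therefore
\begin{equation}\label{sign}
\sgn(m)=\frac1n\sum_{k=1}^n\cot(\xi_k/2)\sin(m\xi_k)\qquad(|m|<n).
\end{equation}
The coefficients satisfy
\[
\frac1n\sum_{k=1}^n|\cot(\xi_k/2)|\le\frac4\pi\sum_{k\le(n+1)/2}\frac1{2k-1}=\frac2\pi\log n+O(1).
\]
Applying \eqref{hilbert} with $z_p=e^{i\xi x_p}$ shows that
\[
\Bigl|\sum_{p\ne q}\frac{\sin(\xi(x_p-x_q))}{p-q}\Bigr|\le\pi N
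\]
for every real $\xi$. The lemma now follows from \eqref{sign}.
\end{proof}

\begin{proposition}\label{upperF}
If $\Delta\ge1$, then $f(r,s)\le r/\Delta$.
\end{proposition}

\begin{proof}
Let $u^1,\dots,u^N$ be $s$-increasing. Apply Lemma \ref{bias} to each coordinate and add the results. This gives
\[
rN(2\log n+C)\ge\sum_{p\ne q}\frac{\sigma(u^q,u^p)}{p-q}\ge\Delta\sum_{p\ne q}\frac1{|p-q|}\ge2\Delta N(\log N-1).
\]
Hence $\Delta\log N\le r\log n+O(r)$, and we let $n\to\infty$.
\end{proof}

\section{An upper bound for $s$-comparable sets}\label{secG}

The proof above depends on the order of the sequence, since without it there is no kernel $1/(p-q)$. For a comparable set we know only that $|\sigma(u,v)|\ge\Delta$ when $u\ne v$, and the signs can form a complicated tournament. We therefore need a test that ignores the sign. Ours is in the spirit of Delsarte's linear programming method \cite{Delsarte}.

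\subsection{A positive semidefinite matrix with prescribed phase}

Given $0<\alpha<1$, define a function $w$ on the integers by
\[
w(0)=2,\qquad w(\pm d)=\prod_{l=1}^d\Bigl(1-\frac\alpha l\Bigr)\quad(d\ge1).
\]
Since $1-\alpha/l\ge(1-1/l)^\alpha$ for $l\ge2$, we have
\begin{equation}\label{wlower}
w(d)\ge(1-\alpha)|d|^{-\alpha}\qquad(d\ne0).
\end{equation}

\begin{lemma}\label{kernel}
If $|t|\le\alpha\pi/2$, then the matrix
\[
K_t(a,b)=w(b-a)\,e^{it\sgn(b-a)}
\]
is positive semidefinite on every finite set of integers.
\end{lemma}

\begin{proof}
For $|z|<1$ we have $(1-z)^{\alpha-1}=1+\sum_{d\ge1}w(d)z^d$. The number $1-z$ lies in the right half-plane, so the argument of $(1-z)^{\alpha-1}$ is at most $(1-\alpha)\pi/2$ in absolute value. It follows that $h(z)=e^{it}(1-z)^{\alpha-1}$ has non-negative real part.

Let $(\lambda_a)$ be a finitely supported complex sequence, and let $0<\tau<1$. Then
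\begin{align*}
0&\le\frac1{2\pi}\int_0^{2\pi}2\operatorname{Re}h(\tau e^{i\xi})\,\Bigl|\sum_a\lambda_ae^{ia\xi}\Bigr|^2d\xi\\
&=2\cos t\sum_a|\lambda_a|^2+\sum_{a\ne b}\tau^{|a-b|}K_t(a,b)\lambda_a\overline{\lambda_b}.
\end{align*}
Now let $\tau\to1$ and use the fact that $2\cos t\le2=K_t(a,a)$.
\end{proof}

So on an alphabet of size $n$, we can obtain a phase of $\pm t$ at the cost of a factor of about $n^{-2t/\pi}$ in the modulus. It is important that this exponent is linear in $t$, and that a single modulus $w$ serves for a whole interval of values of $t$.

\subsection{Averaging over the phase}

\begin{lemma}\label{LP}
Suppose that $\Delta\ge1$ and $0<T<\pi/2$. Let $\mu$ be a finite positive measure on $[0,T]$ with $\mu([0,1/r])>0$. Suppose that the function
\[
\phi(y)=\int\cos(ty)\,d\mu(t)
\]
satisfies $\phi(y)\le0$ whenever $\Delta\le|y|\le r$. Then $g(r,s)\le2Tr/\pi$.
\end{lemma}

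\begin{proof}
Let $V\subset[n]^r$ be $s$-comparable, with $|V|=N$. Take $\alpha=2T/\pi$ and set $W(u,v)=\prod_iw(v_i-u_i)$. For $0\le t\le T$, Lemma \ref{kernel} and the Schur product theorem show that the matrix
\[
\prod_{i=1}^rK_t(u_i,v_i)=W(u,v)e^{it\sigma(u,v)}\qquad(u,v\in V)
\]
is positive semidefinite. In particular the sum of its entries is non-negative, so
\[
Q(t):=\sum_{u,v\in V}W(u,v)\cos(t\sigma(u,v))\ge0 .
\]
If also $t\le1/r$, then every cosine in this sum is at least $1/2$. By \eqref{wlower}, we then have $Q(t)\ge\frac12(1-\alpha)^rn^{-\alpha r}N^2$. Therefore
\[
\int Q\,d\mu\ge\tfrac12\,\mu([0,1/r])\,(1-\alpha)^rn^{-\alpha r}N^2 .
\]
On the other hand,
\[
\int Q\,d\mu=\sum_{u,v\in V}W(u,v)\phi(\sigma(u,v))\le2^r\phi(0)N,
\]
because $W$ is positive and $\Delta\le|\sigma(u,v)|\le r$ for $u\ne v$. Hence $N\le C'n^{\alpha r}$ for some $C'$ that does not depend on $n$.
\end{proof}

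It remains to choose $\mu$. For $\delta>0$, direct integration gives
\begin{equation}\label{logan}
\int_0^{\pi/\delta}\sin(\delta t)\cos(ty)\,dt=\frac{\delta\,(1+\cos(\pi y/\delta))}{\delta^2-y^2},
\end{equation}
where the right-hand side is read as $0$ when $|y|=\delta$. This is at most $0$ whenever $|y|\ge\delta$. Band-limited positive definite functions that are eventually non-positive were studied by Logan \cite{Logan}, and \eqref{logan} is the standard example.

\begin{proposition}\label{upperG}
If $\Delta\ge1$, then $g(r,s)\le2r/\Delta$. If $s>2r/3$, then $g(r,s)\le r/\Delta$.
\end{proposition}

\begin{proof}
The first bound is trivial for $\Delta\le2$, since $g(r,s)\le r$. For $\Delta\ge3$, apply Lemma \ref{LP} with $T=\pi/\Delta$ and $d\mu=\sin(\Delta t)\,dt$, using \eqref{logan}.

The second bound is trivial for $\Delta=1$. Suppose that $\Delta\ge2$ and $s>2r/3$, so that $3\Delta>r$. Choose $T$ with
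\[
\frac\pi{2\Delta}<T<\min\Bigl\{\frac{3\pi}{2r},\frac\pi2\Bigr\}.
\]
Then there is $\epsilon>0$ such that $\cos(Ty)\le-\epsilon$ whenever $\Delta\le|y|\le r$. Apply Lemma \ref{LP} to the measure with mass $1$ at $T$ and mass $\epsilon$ at $0$, and let $T$ decrease to $\pi/(2\Delta)$.
\end{proof}

\section{A lower bound for $s$-increasing sequences}\label{secL}

\subsection{An example}

We begin with $r=4$ and $s=2$. Take the $M^3$ polynomials $P(z)=x_2z^2+x_1z+x_0$ with coefficients in $[M]$, and list them in lexicographic order of $(x_2,x_1,x_0)$. Assign to $P$ the quadruple
\[
\bigl(\,(x_2,-P(1)),\ P(2),\ -P(3),\ P(4)\,\bigr),
\]
where the pairs in the first coordinate are ordered lexicographically. Let $R$ be a later polynomial minus an earlier one.

If $R$ is quadratic, then the first coordinate rises. So does one of the others, since $R(2)-2R(3)+R(4)>0$. If $R$ is linear, then $R(2)-R(1)>0$ and $R(4)-R(3)>0$, so one of the first two coordinates rises and so does one of the last two. If $R$ is constant, then the second and fourth coordinates rise.

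The sequence is therefore $2$-increasing. Its coordinates take $O(M^2)$, $O(M)$, $O(M)$ and $O(M)$ values, so Lemma \ref{tools}(i) gives $f(4,2)\ge12/5$. For comparison, the computer example in \cite{GL} gives $\log_310=2.09\ldots$.

\subsection{The general construction}

The example has two kinds of ingredient. The signed values of $P$ take few values, and nearly half of them rise. The leading coefficients are then used to make up the shortfall. The first point is a one-sided form of Gale's lemma \cite{Gale}, which we prove for completeness.

\begin{lemma}\label{gale}
Let $R$ be a real polynomial of degree $d\ge0$ with positive leading coefficient, and let $m\ge1$. Let $b$ be the number of integers $a$ with $r-m<a\le r$ and $(-1)^{r-a}R(a)>0$. Then $2b\ge m-d$.
\end{lemma}

\begin{proof}
Give each of the $m$ points $a$ the sign $\varepsilon(a)=(-1)^{r-a}$. Add a point $z>r$ with $R(z)>0$, and set $\varepsilon(z)=-1$. We now have $m+1$ points with alternating signs, and $\varepsilon R\le0$ at all but $b$ of them.

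Deleting one term from a sequence of signs shortens its longest alternating subsequence by at most two. So there are at least $m+1-2b$ points at which $\varepsilon$ alternates and $\varepsilon R\le0$. Suppose that there were $d+2$ such points $z_0<\dots<z_{d+1}$. Since $R$ has degree $d$, Lagrange interpolation gives
\[
\sum_{k=0}^{d+1}\frac{R(z_k)}{\prod_{l\ne k}(z_k-z_l)}=0 .
\]
The denominators alternate in sign, so the terms are all non-negative or all non-positive. Thus $R$ vanishes at $d+2$ points, which is impossible. Hence $m+1-2b\le d+1$.
\end{proof}

\begin{proposition}\label{lower}
For all $1\le s\le r$ and every positive integer $k$,
\[
f(r,s)\ge\frac{kr}{r+\sum_{d=1}^{k-1}\max\{\Delta+d-1,0\}}.
\]
\end{proposition}

\begin{proof}
Put $j_d=\max\{\Delta+d-1,0\}$ for $0\le d<k$, and note that $j_d$ is non-decreasing in $d$. Consider the $M^k$ polynomials $P(z)=\sum_{d<k}x_dz^d$ with coefficients in $[M]$. Order them so that $P$ precedes $P'$ if $P'-P$ has positive leading coefficient.

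For $a\in[r]$, the $a$th coordinate of $P$ is the following list. First come the coefficients $x_d$ for which $a\le j_d$, in decreasing order of $d$. They are followed by the number $(-1)^{r-a}P(a)$. We compare lists lexicographically, and we can replace each list by its rank to obtain an integer.

Suppose that $P$ precedes $P'$, and let $R=P'-P$ have degree $d$. If $a\le j_d$, then the $a$th list begins with $x_{k-1},\dots,x_d$, so the $a$th coordinate rises. If $j_d\ge s$, this already gives $s$ rising coordinates, so assume that $j_d<s$.

If $a>j_d$, then the $a$th list includes only coefficients of degree greater than $d$, and on these $P$ and $P'$ agree. So the $a$th coordinate rises exactly when $(-1)^{r-a}R(a)>0$. By Lemma \ref{gale}, the number $b$ of such $a$ satisfies
\[
2b\ge r-j_d-d\ge2(s-j_d)-1,
\]
where the second inequality is a rearrangement of $j_d\ge\Delta+d-1$. Since $b$ is an integer, $b\ge s-j_d$. Therefore the sequence is $s$-increasing.

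We now count values. Let $e_a$ be the number of $d$ with $1\le d<k$ and $a\le j_d$. The number $P(a)$ takes at most $CM$ values, where $C=C(r,k)\ge1$. So if $a>j_0$, then the $a$th coordinate takes at most $CM^{e_a+1}$ values. If $a\le j_0$, then $e_a=k-1$, and the same bound holds because there are only $M^k$ polynomials. Finally, $\sum_ae_a\le\sum_{d=1}^{k-1}j_d$. By Lemma \ref{tools}(i), there is an $s$-increasing sequence of length $M^{kr}$ over an alphabet of size at most $C^rM^{r+j_1+\dots+j_{k-1}}$. Letting $M\to\infty$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{sharp}}

All that is left is to choose parameters.

\medskip\noindent\textbf{Lower bounds for $\Delta\ge0$.}
Take $k=\lceil\sqrt{2r}\rceil$ in Proposition \ref{lower}. The denominator, divided by $k$, is at most
\[
\frac rk+\Delta+\frac{k-1}2\le\Delta+\sqrt{2r}.
\]
Hence $f(r,s)\ge r/(\Delta+\sqrt{2r})\ge\rho/\sqrt2\ge\frac23\rho$. This includes the lower bounds in parts (i) and (ii) of Theorem \ref{sharp}.

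\medskip\noindent\textbf{Lower bounds for $\Delta\le0$.}
Take $k=|\Delta|+1+y$, where $y$ is a positive integer. The sum in Proposition \ref{lower} is then $y(y-1)/2$. The choice $y=1$ gives $f(r,s)\ge r-2s+2$. The choice $y=\lfloor\sqrt r\rfloor$ gives $f(r,s)\ge\frac23(|\Delta|+\sqrt r)=\frac23\rho$.

\medskip\noindent\textbf{Upper bounds for $\Delta\ge0$.}
The upper bounds in Theorem \ref{sharp}(i) are Propositions \ref{upperF} and \ref{upperG}. If $\Delta\ge\sqrt r$, they give $g(r,s)\le2r/\Delta\le4\rho$.

Suppose instead that $0\le\Delta<\sqrt r$. Shortening by $j$ coordinates replaces $\Delta$ by $\Delta+j$. Taking $j=\lceil\sqrt r\rceil$, so that $j\ge\Delta$, we obtain
\[
g(r,s)\le j+\frac{2(r-j)}{\Delta+j}\le j-1+\frac{2r}{\Delta+j}\le\sqrt r+2\rho\le4\rho .
\]

\medskip\noindent\textbf{Upper bounds for $\Delta\le0$.}
Let $D$ be an integer with $1\le D\le2s$, and shorten by $|\Delta|+D$ coordinates. This leaves $2s-D$ coordinates and replaces $\Delta$ by $D$. Therefore
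\[
f(r,s)\le|\Delta|+D-1+\frac{2s}D\qquad\text{and}\qquad g(r,s)\le|\Delta|+D-2+\frac{4s}D .
\]
Taking $D=\lceil\sqrt{2s}\rceil$ in the first gives $f(r,s)\le|\Delta|+2\sqrt{2s}$, which completes Theorem \ref{sharp}(ii). Taking $D=\lceil2\sqrt s\rceil$ in the second gives $g(r,s)\le|\Delta|+4\sqrt s$, which completes Theorem \ref{sharp}(iii). Since $2s\le r$, this last bound is at most $3\rho$. Both theorems are proved. \qed

\medskip
We can also justify the claim that $f(r,s)>r/s$ whenever $2\le s\le r-2$. If $\Delta\ge0$, then the choice $k=3$ gives $f(r,s)\ge3r/(4s-r+1)$, which exceeds $r/s$ because $s<r-1$. If $\Delta<0$, then $r-2s+2-r/s=(s-1)(r-2s)/s>0$.

\section{The critical ratio for a fixed alphabet}\label{secC}

In this section $n\ge2$ is fixed and $s$ is a positive real number. Gowers and Long noticed an analogy between this regime and the problem of packing real unit vectors with bounded inner products, but did not find a reduction from one to the other. There is such a reduction if the vectors are allowed to be complex.

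\subsection{Upper bounds}

\begin{lemma}\label{vectors}
Let $0<\eta\le1$ and $s\ge(\beta_n+\eta)r$, and let $V\subset[n]^r$. There are a subset $U\subset V$ with $|U|\ge\eta|V|/3$, a real symmetric matrix $x$ and a real antisymmetric matrix $y$, both indexed by $U$, such that
\begin{enumerate}[(i)]
\item $nx+iy$ is positive semidefinite, and $x(u,u)\le1$ for every $u$;
\item $y(u,v)\ge x(u,v)+\eta$ whenever $u<_sv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the $n\times n$ matrix $S(a,b)=\sgn(b-a)$, and let $\Pi$ be the orthogonal projection onto the vectors with sum zero. Since $\|S\|\le n$, the matrix $\Pi(nI+iS)\Pi$ is positive semidefinite. Its $(a,b)$ entry is
\[
n\bigl(\mathbf 1_{a=b}-1/n\bigr)+i\bigl(\sgn(b-a)-\gamma(a)+\gamma(b)\bigr),
\]
where $\gamma(a)=(n+1-2a)/n\in(-1,1)$ is the mean of the $a$th row of $S$.

Let $\bar\gamma(u)$ be the average of $\gamma(u_1),\dots,\gamma(u_r)$, and define
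\[
x(u,v)=\frac{|\{l:u_l=v_l\}|}r-\frac1n,\qquad
y(u,v)=\frac{\sigma(u,v)}r-\bar\gamma(u)+\bar\gamma(v).
\]
Averaging over the coordinates gives (i). If $u<_sv$, then $\sigma(u,v)\ge2s-r+|\{l:u_l=v_l\}|$, so $\sigma(u,v)/r\ge x(u,v)+2\eta$. Now cover $(-1,1)$ by at most $3/\eta$ intervals of length $\eta$. Let $U$ be the largest of the classes into which the value of $\bar\gamma$ divides $V$. Then (ii) holds on $U$.
\end{proof}

\begin{proposition}\label{above}
If $0<\eta\le1$ and $s\ge(\beta_n+\eta)r$, then
\[
F_{r,s}(n)\le\frac3\eta\Bigl(\frac{16n^2}\eta\Bigr)^{2n}\qquad\text{and}\qquad G_{r,s}(n)\le\frac6\eta\,e^{2\pi n/\eta}.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{vectors} to an increasing sequence or a comparable set, and write $N=|U|$. We may assume that $N\ge2$.

Suppose first that $U$ is an $s$-increasing sequence $u^1,\dots,u^N$. Let $t=\arctan n$ and $\alpha=2t/\pi$. Then $n\cos t=\sin t\ge1/2$, and $1-\alpha=\frac2\pi\arctan(1/n)\ge1/(2n)$. By Lemma \ref{kernel} and the Schur product theorem,
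\[
\sum_{p,q=1}^NK_t(p,q)\bigl(nx(u^p,u^q)+iy(u^p,u^q)\bigr)\ge0 .
\]
The diagonal contributes at most $2nN$. For $p<q$, write $x$ and $y$ for the entries at $(u^p,u^q)$. The terms $(p,q)$ and $(q,p)$ together contribute
\[
2w(q-p)(nx\cos t-y\sin t)=2w(q-p)(x-y)\sin t\le-\frac\eta{2n}N^{-\alpha},
\]
by \eqref{wlower}. There are at least $N^2/4$ such pairs, so $N^{1-\alpha}\le16n^2/\eta$. This gives the first bound.

Now suppose that $U$ is $s$-comparable, so that $|y(u,v)|\ge x(u,v)+\eta$ for $u\ne v$. Let $\phi$ be the function in \eqref{logan} with $\delta=\eta/2$, rescaled so that $\phi(0)=1$. Put $T=2\pi/\eta$. Then $\phi(y)$ is an average of the functions $\cos(ty)$ with $0\le t\le T$.

The matrix $nx$ is the real part of a positive semidefinite matrix, so it is itself positive semidefinite. Hence so is $Tnx+ity=t(nx+iy)+(T-t)nx$, for each $t\in[0,T]$. By the Schur product theorem, the entrywise exponential of this matrix is the all-ones matrix plus a positive semidefinite matrix. Summing the entries and averaging over $t$, we find that
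\[
\sum_{u,v\in U}e^{Tnx(u,v)}\phi(y(u,v))\ge N^2 .
\]
Consider a term with $u\ne v$. If $x(u,v)\ge-\eta/2$, then $|y(u,v)|\ge\eta/2$ and the term is at most $0$. Otherwise it is at most $e^{-\pi n}<1/2$. Each diagonal term is at most $e^{Tn}$. Therefore $N^2\le Ne^{Tn}+N^2/2$, which gives the second bound.
\end{proof}

The second bound is a quantitative form of the boundedness theorem that was proved in \cite{GL} by dependent random choice.

\begin{proof}[Proof of the upper bounds in Theorem \ref{critical}]
Let $s=\beta_nr$, and shorten by $j<r$ coordinates. Since $\beta_n\ge1/4$, we have $s/(r-j)\ge\beta_n+j/(4r)$. With $j=1$, Proposition \ref{above} gives
\[
F_{r,s}(n)\le12nr\,(64n^2r)^{2n}.
\]
With $j=\lceil\sqrt r\rceil$ and $\eta=1/(4\sqrt r)$, it gives
\[
G_{r,s}(n)\le24\sqrt r\;n^{\lceil\sqrt r\rceil}e^{8\pi n\sqrt r}.
\]
For large $r$, these are at most $r^{3n}$ and $e^{30n\sqrt r}$ respectively.
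\end{proof}

\subsection{A lower bound}

The plan is to let each coordinate favour the pairs at one scale. It will then be neutral at coarser scales, and slightly harmful at finer scales, where it creates extra ties. The harm is only of order $1/n$, so a slow increase in the weight given to the finer scales is enough to pay for it.

\begin{proof}[Proof of the lower bound in Theorem \ref{critical}]
Let $K=\lfloor n/4\rfloor$, so that $K\ge n/8$. Order the set $\{0,1\}^L$ lexicographically. For $0\le m<L$ we define a random function $X:\{0,1\}^L\to\{0,\dots,n-1\}$ as follows. For each binary string $p$ of length $m$, choose $c_p$ uniformly from $\{0,\dots,n-1\}$. For each $u\in\{0,1\}^L$, choose $e_u$ uniformly from $\{0,\dots,K-1\}$. All choices are independent. Set
\[
X(u)=c_{u_1\cdots u_m}+Ku_{m+1}+e_u\pmod n .
\]
Let $u$ precede $v$, and let $\ell$ be the length of their longest common prefix. There are three cases for the probability that $X(u)<X(v)$.
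\begin{enumerate}
\item If $m>\ell$, then $X(u)$ and $X(v)$ are independent and uniform, so the probability is $\beta_n$.
\item If $m=\ell$, then $X(v)\equiv X(u)+h$, where $h=K+e_v-e_u$. Here $1\le h<n$, the mean of $h$ is $K$, and $X(u)$ is uniform and independent of $h$. So the probability is $1-K/n\ge\beta_n+1/4$.
\item If $m<\ell$, then $X(u)$ and $X(v)$ are exchangeable, and they are equal with probability $1/K$. So the probability is at least $\beta_n-1/(2K)$.
\end{enumerate}

Now put $\lambda=1+4/K$, and choose $m$ at random with probability proportional to $\lambda^m$. Since $\sum_{m<\ell}\lambda^m\le K\lambda^\ell/4$ for every $\ell$, the probability that $X(u)<X(v)$ exceeds $\beta_n$ by at least
\[
\frac{\lambda^\ell/4-\lambda^\ell/8}{K\lambda^L/4}\ge\frac1{2K\lambda^L}=:\eta .
\]
Take $r$ independent copies of $X+1$ as the coordinates. By Hoeffding's inequality, a given pair has fewer than $\beta_nr$ rising coordinates with probability at most $e^{-2\eta^2r}$. There are fewer than $4^L$ pairs. So an $s$-increasing sequence of length $2^L$ exists provided that $r\ge L/\eta^2=4K^2L\lambda^{2L}$.

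As $r\to\infty$, this allows us to take
\[
L=(1-o(1))\frac{\log r}{2\log\lambda}\ge(1-o(1))\frac n{64}\log r .
\]
Since $(\log2)/64>1/100$, the result follows.
\end{proof}

\section{Conclusions and future directions}

We now know the order of magnitude of both exponents for every $r$ and $s$. In particular, allowing cycles can never increase the exponent by more than a factor of $6$. Our methods do not give exact exponents for small pairs, and they add nothing to what is known about $(3,2)$. There are also three places where the asymptotic picture is incomplete.

The first is the window $|2s-r|=O(\sqrt r)$, where our bounds differ by a constant factor. The upper bound uses nothing about tied coordinates beyond shortening, and we suspect that this is wasteful.

\begin{question}
Does $f(2s,s)/\sqrt s$ converge, and if so to what? Theorem \ref{sharp} places it between $1$ and $2\sqrt2$. In the smallest interesting case, is $f(4,2)=12/5$?
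\end{question}

The second concerns comparable sets with $s/r\to\beta$. For $\beta<1/2$ and for $\beta>2/3$, we have shown that $g(r,s)/f(r,s)\to1$. In between we may be losing a factor of $2$. The reason is that a single cosine can no longer be negative on the whole of the range $\Delta\le|y|\le r$.

\begin{question}
If $s/r\to\beta$ with $1/2<\beta\le2/3$, does $g(r,s)$ tend to $1/(2\beta-1)$?
\end{question}

The third is the critical ratio for a fixed alphabet. Our bounds for increasing sequences are polynomial in $r$, but our upper bound for comparable sets is much larger. This may be the best place to look for a substantial difference between the two problems.

\begin{question}
For fixed $n$, is $G_{r,\beta_nr}(n)$ bounded by a polynomial in $r$?
\end{question}

\end{document}
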